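\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}
\usepackage[hcentering,hscale=0.72,vscale=0.8]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newlist{enumthm}{enumerate}{1}
\setlist[enumthm,1]{label=\textup{(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
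\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}

\begin{document}
\title[Generic Symmetries of Cyclic Codes]{Generic Symmetries of Cyclic Codes\\ and the Berger--Charpin Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be prime to $q$. A cyclic code of length $n$ over $\F_q$ is called \emph{standard} if its permutation group is generated by the shift and the Frobenius multiplier. A conjecture going back to Berger and Charpin asserts that almost all cyclic codes are standard. We settle it by proving a zero-one law. If $n$ and $q$ satisfy an explicit arithmetic condition, then all cyclic codes of length $n$ share an additional symmetry, and none is standard. Otherwise the proportion of standard codes tends to $1$ as the number of codes grows, uniformly in $n$ and $q$. The second case covers all primitive lengths $q^m-1$ and, for each $q$, a set of lengths of density one. We also obtain an asymptotic formula for the number of inequivalent cyclic codes of these lengths. Our approach adapts the generic symmetry groups of Friese and Ladisch from orbit polytopes to codes.
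\end{abstract}

\maketitle

\section{Introduction}

A \emph{cyclic code} of length $n$ over $\F_q$ is a subspace of $\F_q^n$ which is invariant under the cyclic shift of coordinates. Equivalently, it is an ideal in the group algebra of $A=\Z/n$. We make the usual assumption that $\gcd(n,q)=1$. The \emph{permutation group} $\Aut(C)\leq\Sym(A)$ of a code $C$ consists of the coordinate permutations preserving $C$. Put $U=(\Z/n)^\times$ and $Q=\langle q\rangle\leq U$. For every cyclic code, $\Aut(C)$ contains
\[
 M=\{x\mapsto ax+c : a\in Q,\ c\in A\},
\]
and $C$ is called \emph{standard} if $\Aut(C)=M$.

Many famous codes, such as the binary Hamming and Golay codes, are not standard. They are believed to be untypical. The conjecture that almost all cyclic codes are standard goes back to the work of Berger and Charpin on affine-invariant codes~\cite{BC}; see Charpin's survey of open problems~\cite[Section~3.5]{Ch}. The conjecture does not specify how the length should grow. In this paper we determine exactly for which sequences of lengths and fields it holds.

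We start from an idea of Friese and Ladisch~\cite{FL}. They identify the linear symmetries of an orbit $Gv$ with the permutations of $G$ preserving the left ideal that annihilates $v$. They call a permutation a \emph{generic symmetry} if it does so for all generators $v$ of a given module, and they show that almost all orbits have no other symmetries. The generic symmetries can be computed because a permutation preserving some ideals also preserves their sums and intersections.

For a cyclic group, all generators of a module have the same annihilator. We therefore vary the ideal instead of the vector, and define the \emph{generic symmetry group}
\[
 \Sym(A,q):=\bigcap_C\Aut(C),
\]
where $C$ runs through the cyclic codes of length $n$ over $\F_q$.

This group can be larger than $M$. For example, let $q=2$ and $n=35$. The group algebras of $\Z/5$ and $\Z/7$ are $\F_2\oplus\F_{16}$ and $\F_2\oplus\F_8\oplus\F_8$. The six tensor products of these summands are fields, so they are the minimal cyclic codes of length $35$. Each of them admits all permutations of the factor $\Z/5$. Hence no binary cyclic code of length $35$ is standard. The same happens for $n=5(2^m-1)$ with $m$ odd.

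For a divisor $h$ of $n$, let
\[
 U_h=\{a\in U : a\equiv1 \bmod n/h\}.
\]
We call $n$ \emph{exceptional} (for $q$) if $U_h\leq Q$ for some divisor $h$ of $n$ such that
\[
 h\text{ is a prime}\geq5,\qquad\text{or}\qquad h\in\{3,4\}\text{ and }h^2\mid n.
\]
Otherwise we call $n$ \emph{ordinary}.

\begin{introthm}\label{A}
A permutation $\pi$ lies in $\Sym(A,q)$ if and only if
\[
 \pi(y)-\pi(x)\in Q\cdot(y-x)\qquad\text{for all }x,y\in A.
\]
If $n$ is exceptional, then $\Sym(A,q)\neq M$, and so no cyclic code of length $n$ over $\F_q$ is standard.
\end{introthm}

Our main result is that generic symmetries are the only obstruction. Let $k$ be the number of irreducible factors of $x^n-1$ over $\F_q$, so that there are $2^k$ cyclic codes. Let $t=|U:Q|$ be the number of irreducible factors of the $n$-th cyclotomic polynomial.

\begin{introthm}\label{B}
There is an absolute constant $c_0$ with the following property. If $n$ is ordinary for $q$, then $t\geq\sqrt k/4$, and the proportion of non-standard codes among the cyclic codes of length $n$ over $\F_q$ is at most
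\[
 c_0\exp(-t^{1/5}).
\]
\end{introthm}

We have not tried to optimize the exponent. The two theorems give the following answer to the conjecture.

\begin{introthm}\label{C}
Let $\sigma(n,q)$ be the proportion of standard codes among the cyclic codes of length $n\geq4$ over $\F_q$.
\begin{enumthm}
\item Along a sequence of pairs $(n,q)$, we have $\sigma(n,q)\to1$ if and only if $n$ is eventually ordinary and the number of cyclic codes tends to infinity.
\item We have $\sigma(q^m-1,q)\to1$ as $q^m\to\infty$.
\item For fixed $q$, we have $\sigma(n,q)\to1$ as $n\to\infty$ in a set of density one among the integers prime to $q$.
\end{enumthm}
\end{introthm}

We also count cyclic codes of ordinary length up to permutation equivalence (Corollary~\ref{co:classes}).

Earlier work on the groups $\Aut(C)$ concerns special codes or special groups. Besides the affine-invariant codes~\cite{BC}, codes with a primitive group and codes of certain special lengths were studied by Bienert and Klopsch~\cite{BK} and by Guenda and Gulliver~\cite{GG}. Feng, Hollmann, Li and Xiang~\cite{FHLX} classified the non-standard irreducible cyclic codes; there are $k$ irreducible codes among the $2^k$ considered here. Muzychuk~\cite{Mu} solved the equivalence problem for cyclic codes. We know of no earlier bound on the proportion of non-standard codes of general composite length.

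The analogous problem for circulant graphs is well understood~\cite{BDM,DSV}. Our division into multipliers, wreath-like symmetries and doubly transitive groups is modelled on that theory. Conditions like those defining exceptional lengths appear in the description of normal Schur rings by Evdokimov and Ponomarenko~\cite{EP}. Codes present two further difficulties. A permutation preserving an ideal need not preserve the complementary ideal, so Schur rings do not describe $\Aut(C)$. Moreover, $k$ can be very small compared with $n$, so in general we cannot afford even a factor $n$ in a union bound. Like \cite{BK,GG}, we use the list of primitive groups with a regular cyclic subgroup, which depends on the classification of finite simple groups.

Section~\ref{sec:gen} describes the ideals preserved by a permutation group and contains the proof of Theorem~\ref{A}. In Section~\ref{sec:ord} we treat multipliers and nilpotent groups of symmetries. In Section~\ref{sec:red} we show that any remaining symmetry leads to a doubly transitive group. Theorem~\ref{B} is proved in Section~\ref{sec:count}, and Theorem~\ref{C} in Section~\ref{sec:lengths}.

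\section{Generic symmetries}\label{sec:gen}

Let $p$ be the characteristic of $\F_q$ and $\F$ its algebraic closure. We identify $A$ with its group of translations, which is generated by $\tau\colon x\mapsto x+1$. The normalizer of $A$ in $\Sym(A)$ consists of the \emph{affine} maps $x\mapsto ax+c$ with $a\in U$. We call $a$ the \emph{multiplier} of such a map.

Words are functions on $A$. Fix a primitive $n$-th root of unity $\zeta\in\F$. The characters $\chi_j(x)=\zeta^{jx}$, for $j\in\Z/n$, form a basis of $\F^A$. The $A$-invariant subspaces of $\F^A$ are the spaces
\[
 V_S=\operatorname{span}\{\chi_j:j\in S\},\qquad S\subseteq\Z/n.
\]
The $k$ orbits of $Q$ on $\Z/n$ are the \emph{cyclotomic cosets}. The $\F$-span of a cyclic code $C$ is $V_D$, where $D$ is a union of cyclotomic cosets, and each such union belongs to exactly one code. We call $D$ the \emph{spectrum} of $C$. The group $\Aut(C)$ is the stabilizer of $V_D$. When $C$ is chosen uniformly at random, $D$ contains each cyclotomic coset independently with probability $1/2$.

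The spaces $V_S$ preserved by a given group are closed under sums and intersections (compare \cite[Section~4]{FL}). They can therefore be described by a relation on $\Z/n$.

\begin{defn}
Let $X\leq\Sym(A)$. We write $j\to j'$, and call this an \emph{arrow} of $X$, if $\chi_{j'}$ occurs with nonzero coefficient in $\chi_j\circ\pi$ for some $\pi\in X$.
\end{defn}

\begin{lemma}\label{lm:arrows}
\leavevmode
\begin{enumthm}
\item We have $X\leq\Aut(C)$ if and only if $j\in D$ implies $j'\in D$ for all arrows $j\to j'$ of $X$.
\item Let $O_1,O_1',\dots,O_s,O_s'$ be $2s$ distinct cyclotomic cosets. The proportion of codes such that $O_i\subseteq D$ implies $O_i'\subseteq D$ for all $i$ is $(3/4)^s$.
\end{enumthm}
\end{lemma}
\begin{proof}
Part~(i) restates the invariance of $V_D$. In~(ii) we have $s$ independent conditions, each of probability $3/4$.
\end{proof}

Thus a permutation which is not generic imposes a nontrivial condition on the code. Part~(ii) takes the place of the Zariski-closed conditions in~\cite{FL}. The next result is the counterpart of the criterion for ideal characters in~\cite[Section~5]{FL}.

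\begin{prp}\label{prp:crit}
A permutation $\pi$ lies in $\Sym(A,q)$ if and only if $\pi(y)-\pi(x)\in Q(y-x)$ for all $x,y\in A$.
\end{prp}
\begin{proof}
A permutation is generic exactly when it preserves $V_O$ for every cyclotomic coset $O$, that is, when it commutes with the projections of the decomposition $\F^A=\bigoplus_O V_O$. These projections span the space of circulant matrices commuting with the permutation $x\mapsto qx$. The adjacency matrices of the relations $y-x\in O$ form another basis of this space. Commuting with all of them is the stated condition.
\end{proof}

\begin{prp}\label{prp:exc}
If $n$ is exceptional, then $\Sym(A,q)$ contains a permutation which is not affine.
\end{prp}
\begin{proof}
Let $U_h\leq Q$ be as in the definition. Suppose first that $h^2\nmid n$. Then $h\geq5$ is prime and $A=\Z/h\times\Z/(n/h)$. Let $\pi$ be a transposition on the first factor and the identity on the second. It multiplies each difference by an element of $U_h$, so it is generic.

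Now suppose that $h^2\mid n$, and let $\ell$ be the prime dividing $h$. Put $\pi(x)=x+n/\ell$ if $h\mid x$, and $\pi(x)=x$ otherwise. This is a permutation. It changes a difference $z=y-x$ only if $h\nmid z$, and then by $\pm n/\ell$. For such $z$, the set $U_hz=z+(n/h)z\Z$ contains $z\pm n/\ell$. So $\pi$ is generic.

In both cases $\pi\neq1$ fixes more than half of the points, so it is not affine.
\end{proof}

Propositions~\ref{prp:crit} and~\ref{prp:exc} prove Theorem~\ref{A}.

\section{Multipliers and nilpotent subgroups}\label{sec:ord}

From here to the end of Section~\ref{sec:count}, we assume that $n$ is ordinary. For $e\mid n$, let $t(e)=|(\Z/e)^\times:\langle q\rangle|$. This is the number of cyclotomic cosets consisting of elements of additive order $e$. We have
\[
 k=\sum_{e\mid n}t(e)\qquad\text{and}\qquad te/n\leq t(e)\leq t.
\]
If $4\mid n$, we put $\eps=1+n/2\in U$.

\begin{lemma}\label{lm:arith}
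\leavevmode
\begin{enumthm}
\item Suppose that $a\in Q$ is congruent to $1$ modulo every prime divisor of $n$, and also modulo $4$ if $8\mid n$. Then $a=1$, or $4\mid n$ and $a=\eps$.
\item If $8\mid n$ and $\eps\in Q$, then $1+n/4\notin Q$, and no element of $U\setminus Q$ is a power of $q$ modulo $n/2$.
\item The number $n$ has at most $16t$ divisors, and $k\leq16t^2$.
\end{enumthm}
\end{lemma}
\begin{proof}
The units satisfying the congruences in~(i) form a group $P$ with cyclic Sylow subgroups. If an odd prime $\ell$ divides $|P|$, then $\ell^2\mid n$ and the subgroup of order $\ell$ is $U_\ell$. If $4$ divides $|P|$, then $16\mid n$ and the subgroup of order $4$ is $U_4$. As $n$ is ordinary, $|P\cap Q|\leq2$. The only possible involution in $P$ is $\eps$, so (i) follows.

If $8\mid n$, then $\eps$ and $1+n/4$ generate $U_4$. This group is not contained in $Q$: it is not cyclic if $16\nmid n$, and otherwise we use that $n$ is ordinary. The second claim in~(ii) holds because the kernel of $U\to(\Z/(n/2))^\times$ is $\{1,\eps\}$.

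For~(iii), let $w$ be the number of odd prime divisors of $n$, let $n_0$ be their product, and let $P^*$ be the kernel of $U\to(\Z/n_0)^\times$. Then $|P^*:P|\leq2$, so $|P^*\cap Q|\leq4$. A cyclic subgroup of $(\Z/n_0)^\times$ has index at least $2^{w-1}$. Hence $t\geq2^{w-3}|P^*|$. If $n=\prod\ell^{a_\ell}$, then $|P^*|=\prod\ell^{a_\ell-1}$ and $a_\ell+1\leq2\ell^{a_\ell-1}$. So $n$ has at most $2^{w+1}|P^*|\leq16t$ divisors. Each contributes at most $t$ to $k$.
\end{proof}

Part~(i) of the next lemma is the easy half of the Hull--Dobell theorem~\cite{HD}.

\begin{lemma}\label{lm:cycles}
\leavevmode
\begin{enumthm}
\item If $x\mapsto ax+c$ is an $e$-cycle on $\Z/e$, then $a\equiv1$ modulo every prime divisor of $e$, and also modulo $4$ if $4\mid e$.
\item The only regular cyclic subgroup of $M$ is $A$, unless $8\mid n$ and $\eps\in Q$. In that case there is exactly one more, say $A^*$. If $\pi A\pi^{-1}=A^*$ and $\pi(0)=0$, then $\pi(x)=u\theta(x)$ for some $u\in U$, where
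\[
 \theta(x)=x+\frac n2\binom x2.
\]
\end{enumthm}
\end{lemma}
\begin{proof}
An $e$-cycle as in~(i) induces a full cycle modulo every divisor of $e$. If $a\not\equiv1$ modulo a prime $\ell$, it has a fixed point modulo $\ell$. If $a\equiv-1$ modulo $4$, it induces an involution modulo $4$. This proves~(i).

By~(i) and Lemma~\ref{lm:arith}, an $n$-cycle in $M\setminus A$ has the form $x\mapsto\eps x+u$, with $8\mid n$ and $\eps\in Q$. For $8\mid n$, the map $\theta$ is a well-defined involution of $A$, and $\theta(x+1)=\eps\theta(x)+1$. So the successive images of $0$ under $x\mapsto\eps x+u$ are $u\theta(1),u\theta(2),\dots$, and this map is an $n$-cycle exactly when $u\in U$. These $\varphi(n)$ cycles are the generators of one cyclic group $A^*$. Finally, if $\pi\tau\pi^{-1}$ is the map $x\mapsto\eps x+u$ and $\pi(0)=0$, then $\pi(x)=u\theta(x)$ by induction on $x$.
\end{proof}

Write $D_e$ for the set of elements of order $e$ in the spectrum $D$.

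\begin{defn}
A cyclic code is \emph{plain} if neither of the following holds for any integer $e\in\{n,n/2\}$:
\begin{enumerate}[label=(\alph*)]
\item $aD_e\subseteq D_e$ for some $a\in U$ which is not a power of $q$ modulo $e$;
\item there is a prime $\ell$ with $\ell\mid e$ and $\ell^2\nmid e$ such that, for each $j$ of order $e$, the set $j+(n/\ell)\Z$ is contained in $D$ or disjoint from $D$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lm:plain}
The proportion of cyclic codes which are not plain is at most $34\,t\,2^{-t/4}$.
\end{lemma}
\begin{proof}
Recall that $t(e)\geq t/2$. In~(a), only the class of $a$ in $(\Z/e)^\times/\langle q\rangle$ matters. It permutes the $t(e)$ cyclotomic cosets of elements of order $e$ without fixed points. So (a) has probability at most $2^{-t(e)/2}$ for each of at most $2t$ choices of $e$ and this class.

In~(b), each set $j+(n/\ell)\Z$ contains an element of order $e/\ell$. Thus $D_e$ is determined by $D_{e/\ell}$, which has probability at most $2^{-t(e)}$. By Lemma~\ref{lm:arith}(iii), there are at most $32t$ choices of $e$ and $\ell$.
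\end{proof}

We will use Thompson's $P\times Q$ lemma~\cite[Theorem~5.3.4]{Go}: if the direct product of an $\ell$-group $Y$ and a group $Z$ of order prime to $\ell$ acts on an $\ell$-group $P$, and $Z$ centralizes $C_P(Y)$, then $Z$ centralizes $P$.

\begin{prp}\label{prp:nilp}
Let $C$ be plain and $G=\Aut(C)$. Then:
\begin{enumthm}
\item $N_G(A)=M$.
\item If $A$ is subnormal in a subgroup of $G$, then it is normal in that subgroup.
\item Every nilpotent subgroup of $G$ normalized by $A$ is contained in $M$.
\end{enumthm}
\end{prp}
\begin{proof}
The multiplier of an affine map in $G$ preserves $D_n$. As (a) fails, it lies in $Q$. This is~(i).

For~(ii), we first show that $A$ is the only $G$-conjugate of $A$ in $M$. Otherwise Lemma~\ref{lm:cycles} gives $8\mid n$, $\eps\in Q$ and $u\theta\in G$ for some $u\in U$. For even $j$ we have $\chi_j\circ u\theta=\chi_{uj}$, so $uD_{n/2}\subseteq D_{n/2}$. By plainness and Lemma~\ref{lm:arith}(ii), $u\in Q$. For odd $j$, with $i=\zeta^{n/4}$, we have
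\[
 \chi_j\circ u\theta=\tfrac{1-i}{2}\,\chi_{uj+n/4}+\tfrac{1+i}{2}\,\chi_{uj-n/4}.
\]
Both coefficients are nonzero. So $u(1+n/4)$ preserves $D_n$, although it is not in $Q$. This contradicts plainness.

Now if $A\trianglelefteq Y\trianglelefteq Y_1\leq G$, then all $Y_1$-conjugates of $A$ lie in $Y\leq M$, and so $A\trianglelefteq Y_1$. Part~(ii) follows by induction.

For~(iii), it suffices to consider an $\ell$-group $R$ normalized by $A$. Write $A=A_\ell\times A_0$, where $A_\ell$ is the Sylow $\ell$-subgroup. Then $P=RA_\ell$ is a normal $\ell$-subgroup of $RA$. Its orbits are the cosets of a subgroup of $A$, which must be $A_\ell$. In particular, $R=1$ if $\ell\nmid n$. If $A_0$ centralizes $P$, then $RA$ is nilpotent, and $R\leq M$ by (i) and~(ii).

Suppose that $A_0$ does not centralize $P$. By Thompson's lemma, it does not centralize $C_P(A_\ell)$. The elements of this group have the form
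\[
 \pi_f(x)=x+f(x),\qquad f\colon A/A_\ell\to A_\ell,
\]
and one of the functions $f$ is not constant. The functions with $\pi_f\in G$ form an additive group containing the constants. Subtracting $f(0)$ and passing to a multiple, we find a nonconstant $f$ with $\pi_f\in G$ and $\ell f=0$. Let $H$ be its group of periods, so that $A_\ell\leq H<A$.

Let $\ell\nmid j$. We have $\chi_j\circ\pi_f=\chi_j\cdot(\chi_j\circ f)$. The function $\chi_j\circ f$ depends only on $j$ modulo $\ell$, and its group of periods is again $H$. So the indices of the characters occurring in it generate
\[
 H^\perp=\{s:\chi_s|_H=1\}\subseteq\ell\Z/n\Z.
\]
The set $D\cap(j+\ell\Z)$ is closed under adding these indices, hence under adding $H^\perp$. Choose a prime $\ell'$ dividing $|H^\perp|=|A:H|$. Then $\ell'\neq\ell$, and
\[
 \{j\in D:\ell\nmid j\}\quad\text{is invariant under adding } n/\ell'.
\]
We check that this contradicts plainness.
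\begin{itemize}
\item If $\ell'^2\nmid n$, then (b) holds with $e=n$.
\item If $\ell'^2\mid n$ and $U_{\ell'}\not\leq Q$, then $U_{\ell'}$ preserves $D_n$, and (a) holds.
\item As $n$ is ordinary, the remaining case is $\ell'=2$, $4\mid n$ and $\eps\in Q$. If $8\nmid n$, then (b) holds with $e=n/2$. If $8\mid n$, then $j+n/2=(1+n/4)j$ for all $j$ of order $n/2$, and (a) holds with $e=n/2$ by Lemma~\ref{lm:arith}(ii).\qedhere
\end{itemize}
\end{proof}

\section{Reduction to doubly transitive groups}\label{sec:red}

A \emph{Singer subgroup} of $\PGL_d(r)$ is a conjugate of $\F_{r^d}^\times/\F_r^\times$. We need the following consequence of the classification of finite simple groups.

\begin{thm}[Feit, Jones; see \cite{Jo}]\label{thm:jones}
Let $H$ be a primitive group of degree $b$ with a regular cyclic subgroup $S$. Then one of the following holds:
\begin{enumthm}
\item $b$ is prime and $H\leq\AGL_1(b)$.
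\item $H=\Alt(b)$ or $H=\Sym(b)$.
\item $\PGL_d(r)\leq H\leq\PGaL_d(r)$ with $d\geq2$, acting on the $b=(r^d-1)/(r-1)$ points of projective space. Here $S$ is a Singer subgroup, unless $(d,r)=(2,8)$.
\item $H$ is $\PSL_2(11)$ or $M_{11}$ with $b=11$, or $M_{23}$ with $b=23$.
\end{enumthm}
\end{thm}

Apart from case~(i) and $\Sym(4)$, we have $b\geq5$, the socle $T$ of $H$ is nonabelian simple and doubly transitive, and $H/T$ is solvable.

\begin{lemma}\label{lm:singer}
If $H$ has nonabelian simple socle $T$, then $|S\cap T|\geq3$, and $S$ is its own centralizer in $\Aut(T)$.
\end{lemma}
\begin{proof}
The order of $S\cap T$ is at least $b/2$ in~(ii), and is $b$ in~(iv). In~(iii) it is $b/\gcd(d,r-1)$ for a Singer subgroup, and at least $3$ if $(d,r)=(2,8)$. The first claim follows.

The automorphisms of $T$ preserving the class of point stabilizers form the group $N_{\Sym(b)}(T)$, in which the regular abelian group $S$ is self-centralizing. Other automorphisms exist in only three cases. For $\Alt(6)$ of degree $6$, they do not preserve the class of $6$-cycles. For $\PSL_2(11)$ of degree $11$, the group $S$ is self-centralizing in $\PGL_2(11)$.

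The last case is $\PSL_d(r)$ with $d\geq3$. Taking the inverse of the adjoint with respect to the trace form of $\F_{r^d}$ is a graph automorphism which inverts $S$. So we must show that no element of $\PGaL_d(r)$ inverts $S$. The normalizer of $S$ in this group acts on $S$ by automorphisms $x\mapsto x^s$ of $\F_{r^d}$. If one of them inverts $S$, so does its inverse, and we may assume $s\leq r^{d/2}$. Then $b\mid s+1$, which is impossible since $b>r^{d-1}+1$.
\end{proof}

\begin{prp}\label{prp:struct}
Let $C$ be plain but not standard. Then there are subgroups $N\leq A\leq X\leq\Aut(C)$ such that the following hold, where $b=|A:N|$ and $E$ is the commutator subgroup of $X$:
\begin{enumthm}
\item $N$ is central in $X$, and $X=EA$.
\item We have $b\geq4$. On $A/N$, the group $X$ is doubly transitive and $E$ is transitive. The kernel $K_0$ of this action of $X$ satisfies $|K_0:N|\leq2$.
\item If $b\geq5$, then $E$ induces a nonabelian simple group $T$ on $A/N$. It is a perfect central extension of $T$, and $E\cap A\neq1$.
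\end{enumthm}
\end{prp}
\begin{proof}
By Proposition~\ref{prp:nilp}(i), $A$ is not normal in $\Aut(C)$. Let $X\leq\Aut(C)$ be minimal among the subgroups which contain $A$ but do not normalize it. By Proposition~\ref{prp:nilp}(ii), $X$ is generated by the conjugates of $A$. Hence $X=EA$, and the intersection $N$ of these conjugates is central. This is~(i).

The kernel $K_0$ consists of maps $x\mapsto x+f(x)$ with $f\colon A/N\to N$. So it is abelian, and $K_0\leq M$ by Proposition~\ref{prp:nilp}(iii). The multiplier of an element of $K_0$ is congruent to $1$ modulo both $|N|$ and $|A:N|$. Lemma~\ref{lm:arith}(i) gives $|K_0:N|\leq2$.

We use bars for images in $\ov X=X/K_0\leq\Sym(\ov A)$, where $\ov A=A/N$. The group $K_0$ lies in the second center of $X$, so the preimage of an abelian subgroup of $\ov X$ is nilpotent. Therefore:
\begin{equation}\label{eq:star}
 \parbox{0.82\textwidth}{if an abelian subgroup of $\ov X$ is normalized by $\ov A$, then its preimage lies in $M$.}
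\end{equation}

Every block system of $X$ consists of the cosets of a subgroup of $A$. Let $B>N$ be minimal such that the cosets of $B$ form a block system. From now on, a \emph{block} means a coset of $\ov B$ in $\ov A$. The stabilizer of a block induces a primitive group $H$ on it, with regular cyclic subgroup $\ov B$. Let $K$ be the normal closure of $B$ in $X$. It fixes every block and induces on it a normal subgroup of $H$ containing $\ov B$. Note that $B$ is not normal in $X$, since $B>N$. We go through the cases of Theorem~\ref{thm:jones}.

\emph{Case 1: $|\ov B|$ is prime and $H$ is affine.}
Every conjugate of $B$ acts on every block by translations. So $\ov K$ is abelian, and $K\leq M$ by~\eqref{eq:star}. Let $x\mapsto ax+c$ generate a conjugate of $B$. This map fixes all cosets of $B$, so $c\in B$ and $a\equiv1$ modulo $|A:B|$. It is also a full cycle on $B$. Lemmas~\ref{lm:cycles}(i) and~\ref{lm:arith}(i) show that $a=1$ or $a=\eps$.

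Since $K\neq B$, it follows that $K$ is generated by $B$ and $x\mapsto\eps x$, and $|K:B|=2$. A group with two generators has at most three subgroups of index $2$, and if there are three, they cover the group. The map $x\mapsto\eps x$ fixes $0$, so it lies in no conjugate of $B$. Hence $B$ has at most two conjugates. Then $N_X(B)$ is a normal subgroup containing $A$, and so equals $X$. This is a contradiction.

\emph{Case 2: $H=\Sym(4)$.}
Here $K$ induces $\Sym(4)$ on every block, and $X=KA$ by minimality. Let $W\trianglelefteq\ov X$ consist of the elements of $\ov K$ which lie in the normal four-group on every block. It is elementary abelian and contains $\ov K''$, so it induces the whole four-group on each block. By~\eqref{eq:star} it is metacyclic, so $|W|=4$. Since $C_{\ov K}(W)=W$, we get $\ov K\cong\Sym(4)$.

The group $W$ does not act on $\ov B\cong\Z/4$ by translations, so it contains an affine map with multiplier $a\equiv-1\bmod4$. Taking the commutator with $\tau$, we see that $W$ contains the translation by $a-1$. Thus $2(a-1)=0$ in $\ov A$, and $8\nmid|\ov A|$.

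Let $A_0$ be the largest subgroup of odd order in $A$. It acts on $\ov K\cong\Sym(4)$ fixing a $4$-cycle, and so acts trivially. Hence $\ov{A_0}$ is central in $\ov X$. Now $A_0K_0$ is nilpotent and normal in $X$, and $A_0$ is its largest subgroup of odd order. So $A_0\trianglelefteq X$, that is, $A_0\leq N$. We conclude that $b=4$ and $\ov X=\Sym(4)$, and (ii) holds.

\emph{Case 3: $H$ has nonabelian simple socle $T$.}
The last term $L$ of the derived series of $\ov K$ induces $T$ on every block. A subdirect product of nonabelian simple groups is a direct product of diagonal subgroups. So $L=T_1\times\dots\times T_s$, where $T_i\cong T$, and the supports of the $T_i$ partition $\ov A$ into unions of blocks.

Let $c\in\ov B$ generate the subgroup of $\ov B$ that acts on one block, and hence on all blocks, by elements of $T$. Its order is at least $3$ by Lemma~\ref{lm:singer}. Choose $c_i\in T_i$ agreeing with $c$ on one block in the support of $T_i$. As $T_i$ is faithful on this block, $c^{-1}c_i$ centralizes $T_i$. It is therefore trivial on every block in that support. Thus $c_i$ is the translation by $c$ on the support of $T_i$, and the identity elsewhere.

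The $c_i$ generate an abelian group normalized by $\ov A$, so they are affine by~\eqref{eq:star}. In particular, the values of $c_1(x)-x$ form a coset of a subgroup of $\ov A$. But $\{0,c\}$ is not such a coset. Hence $s=1$ and $L\cong T$.

Let $E_1$ be the last term of the derived series of the preimage of $L$. It is perfect, and $E_1\cap K_0$ lies in its second center, hence in its center. So $E_1$ is a perfect central extension of $T$. By minimality $X=E_1A$, and so $E_1=E$.

The image of $A$ in $\Aut(L)$ centralizes that of $B$. By Lemma~\ref{lm:singer}, $A=B\,C_A(L)$. An automorphism of the perfect group $E$ which is trivial modulo the center is trivial. So $C_A(L)$ is central in $X=EA$, and lies in $N$. Thus $A=B$, which gives~(ii). Finally, $\ov X=T\ov A$ yields $|X|\leq2|T||A|/|T\cap\ov A|$, and therefore
\[
 |E\cap A|=\frac{|E||A|}{|X|}\geq\frac{|T\cap\ov A|}{2}>1.\qedhere
\]
\end{proof}

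\section{Counting non-standard codes}\label{sec:count}

In the first three lemmas, $C$, $X$, $N$, $E$ and $b$ are as in Proposition~\ref{prp:struct}. The orbits of $E$ are the cosets of a subgroup of $A$, whose order we denote by $\beta$. This subgroup and $N$ together generate $A$. Hence
\begin{equation}\label{eq:beta}
 b\mid\beta\qquad\text{and}\qquad\gcd(b,n/\beta)=1.
\end{equation}
A \emph{slice} is a coset $\Sigma=j+(n/b)\Z$ in $\Z/n$. The space $V_\Sigma$ is an eigenspace of the central subgroup $N$, so it is $X$-invariant. It is the direct sum of $b$ lines, each consisting of functions supported on one coset of $N$, and $X$ permutes these lines doubly transitively.

\begin{lemma}\label{lm:slices}
\leavevmode
\begin{enumthm}
\item Every arrow of $X$ joins two elements of the same slice. The undirected graph formed by the arrows in a slice has at most two components.
\item If $j\to j'$, and $u\in U$ satisfies $u\equiv1\bmod\beta$, then $uj\to uj'$.
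\end{enumthm}
\end{lemma}
\begin{proof}
The first statement is the invariance of $V_\Sigma$. With respect to the $b$ lines, an $X$-endomorphism of $V_\Sigma$ is determined by one diagonal and one off-diagonal entry. The projections belonging to the components of the graph are linearly independent $X$-endomorphisms, so there are at most two.

Since $X=EA$, the groups $X$ and $E$ have the same arrows. If $\beta\mid s$, then $\chi_s$ is constant on the orbits of $E$, and so $j\to j'$ implies $j+s\to j'+s$. Take $s=(u-1)j$. By~(i) and~\eqref{eq:beta}, we also have $s=(u-1)j'$.
\end{proof}

\begin{lemma}\label{lm:small}
The plain non-standard codes for which $X$ can be chosen with $\beta\leq\sqrt t$ form a proportion at most $\sqrt t\,k^2(3/4)^{\sqrt t}$ of all cyclic codes.
\end{lemma}
\begin{proof}
Write $n=n_1n_2$, where $n_2$ is the largest divisor of $n$ prime to $b$. By~\eqref{eq:beta}, $n_1\mid\beta$. Put
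\[
 \Sigma=\begin{cases}1+(n/b)\Z&\text{if $b$ is prime,}\\ n_1+(n/b)\Z&\text{otherwise.}\end{cases}
\]
All elements of $\Sigma$ are congruent to the same unit modulo $n_2$.

We claim that $\Sigma$ meets at least three cyclotomic cosets. If $b$ is composite, then $\Sigma$ reduces modulo $n_1$ to the subgroup of order $b$, which has elements of at least three different orders. If $b$ is prime, then $b\geq5$ and $U_b\not\leq Q$. If moreover $b^2\mid n$, then $\Sigma=U_b$ has prime order and meets $b$ cosets. If $b^2\nmid n$, then $\Sigma$ consists of $U_b$, which meets at least two cosets, and one non-unit. This proves the claim.

By Lemma~\ref{lm:slices}(i), there is an arrow $j\to j'$ in $\Sigma$ with $Qj\neq Qj'$. Let $U'=\{u\in U:u\equiv1\bmod\beta\}$. By Lemma~\ref{lm:slices}(ii),
\begin{equation}\label{eq:impl}
 Quj\subseteq D\ \Longrightarrow\ Quj'\subseteq D\qquad\text{for all }u\in U'.
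\end{equation}
Since $n_1\mid\beta$, the group $U'$ embeds in $(\Z/n_2)^\times$. Its image in $(\Z/n_2)^\times/\langle q\rangle$ therefore has order at least $|U'|/|Q|\geq t/\beta\geq\sqrt t$. Elements $u$ with different images give disjoint pairs $\{Quj,Quj'\}$, as one sees by reducing modulo $n_2$.

By Lemma~\ref{lm:arrows}(ii), condition~\eqref{eq:impl} has probability at most $(3/4)^{\sqrt t}$. It depends only on $\beta$, $Qj$ and $Qj'$, for which there are at most $\sqrt t\,k^2$ choices.
\end{proof}

For large $b$, we use the following facts on covering groups~\cite[Chapters~2 and~3]{Wi}. A perfect central extension of $\Alt(b)$, for $b\geq8$, is $\Alt(b)$ or its double cover, and in both the preimage of $\Alt(b-1)$ is perfect. A perfect central extension of the simple group $\PSL_d(r)$ is a quotient of $\SL_d(r)$, unless $(d,r)$ is $(2,4)$, $(2,9)$, $(3,2)$, $(3,4)$ or $(4,2)$. In these five cases $(r^d-1)/(r-1)\leq21$.

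\begin{lemma}\label{lm:large}
Suppose that $b\geq25$. Then $\ov X=\PGL_d(r)$ for a power $r$ of $p$, the group $\ov A$ is a Singer subgroup, and $\beta\leq b^2$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:jones} and $\ov X=T\ov A$, either $T=\Alt(b)$, or $\ov X=\PGL_d(r)$ with Singer subgroup $\ov A$. The stabilizer in $E$ of a coset of $N$ acts on this coset through a homomorphism to $N$, whose image has order $\beta/b$. In the alternating case the stabilizer is perfect, so $\beta=b$. In the linear case it is a quotient of $\F_r^{d-1}\rtimes\GL_{d-1}(r)\leq\SL_d(r)$. For $b\geq25$, the abelianization of this group has order $r-1$. So $\beta/b$ divides $r-1$, and $\beta\leq b^2$.

It remains to exclude the cases $T=\Alt(b)$ and $p\nmid r$. We claim that in these cases, for every slice $\Sigma$, the group $E$ acts nontrivially on at most one composition factor of the $X$-module $V_\Sigma$.

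If $T=\Alt(b)$, then $V_\Sigma$ restricts to the natural permutation module for $E$. This module has exactly one nontrivial composition factor, and the claim follows from Clifford's theorem.

If $p\nmid r$, let $R\leq E$ be the image of the group of transvections fixing a given hyperplane pointwise. It has order $r^{d-1}$. It acts regularly on the projective points outside the hyperplane and fixes the others. On each coset of $N$ that it fixes, $R$ acts trivially, since its order is prime to $r-1$. Thus $V_\Sigma$ is the sum of a regular and a trivial $R$-module, and each nontrivial character of $R$ occurs exactly once.

The stabilizer of the hyperplane in $X$ normalizes $R\times Z(E)$, and hence $R$. It induces $\GL_{d-1}(r)$ on $R$, so it permutes the nontrivial characters of $R$ transitively. These characters therefore all occur in the same composition factor. On the other factors $R$ acts trivially, and so does its normal closure $E$. The claim is proved.

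If $j\in\Sigma$ is a unit, then $\chi_j$ is nontrivial on $E\cap A\neq1$, so it occurs in the distinguished composition factor. Each character of $A$ occurs at most once in $V_\Sigma$. Hence the submodule $V_{D\cap\Sigma}$ contains either all or none of the $\chi_j$ with $j\in\Sigma\cap U$. As this holds for all slices, $D_n$ is invariant under $U_b$.

Since $b\nmid24$, the number $b$ is divisible by $9$, by $16$, or by a prime $\geq5$. As $n$ is ordinary, $U_b\not\leq Q$. This contradicts the assumption that $C$ is plain.
\end{proof}

In the remaining case the cyclotomic cosets modulo $b$ are small, and a rank argument produces many arrows.

\begin{lemma}\label{lm:rank}
Let $b>1$ be prime to $q$, let $m$ be the order of $q$ modulo $b$, and suppose that $2m\leq b-1$. If $H\leq\Sym(\Z/b)$ is doubly transitive, then the proportion of cyclic codes of length $b$ preserved by $H$ is at most $(3/4)^{b/(16m^2)}$.
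\end{lemma}
\begin{proof}
In this proof, $Q$ and the cyclotomic cosets are taken modulo $b$. Choose a maximal family of disjoint pairs of distinct cosets such that the two cosets in each pair are joined by an arrow of $H$. Let $s$ be the number of pairs and $Z$ the union of their cosets. Then $|Z|\leq2sm$, and every arrow between different cosets has an end in $Z$. By Lemma~\ref{lm:arrows}, it suffices to show that $s\geq b/(16m^2)$.

Let $L$ be the adjacency matrix of the relation $y-x\in Q$, and let $P_\pi$ be the operator $f\mapsto f\circ\pi$, for $\pi\in H$. In the basis of characters, $L$ is diagonal, with entries constant on cyclotomic cosets. So in this basis, every nonzero entry of $P_\pi L-LP_\pi$ lies in a row or column indexed by $Z$. Thus $P_\pi LP_\pi^{-1}-L$ has rank at most $4sm$.

For fixed $x$ and random $\pi\in H$, the difference $\pi(x+1)-\pi(x)$ is uniformly distributed on the nonzero residues. It lies in $Q$ with probability at most $1/2$. So there is $\pi$ for which it lies outside $Q$ for at least $b/2$ values of $x$. In the basis of points, $P_\pi LP_\pi^{-1}$ is the adjacency matrix of the relation $\pi(y)-\pi(x)\in Q$. Hence $P_\pi LP_\pi^{-1}-L$ has at least $b/2$ nonzero rows, and at most $2m$ nonzero entries in each column. The supports of columns forming a basis of the column space cover all nonzero rows. So the rank is at least $b/(4m)$, and the bound on $s$ follows.
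\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The inequality $t\geq\sqrt k/4$ is Lemma~\ref{lm:arith}(iii). By enlarging $c_0$, we may assume that $t$ exceeds any given absolute constant. In view of Lemmas~\ref{lm:plain} and~\ref{lm:small}, it remains to count the plain non-standard codes with $\beta>\sqrt t$.

By a theorem of Schur, the order of the commutator subgroup of a group is bounded in terms of the index of its center. If $b\leq24$, then $|X:N|\leq2\cdot24!$, so $\beta\leq|E|$ is bounded by an absolute constant. For large $t$ we therefore have $b\geq25$. Lemma~\ref{lm:large} gives $b>t^{1/4}$ and $\ov X=\PGL_d(r)$, where $r$ is a power of $p$. Since $b\mid r^d-1$ and $r^d\leq b^2$, the order $m$ of $q$ modulo $b$ is at most $2\log_2b$. In particular, $2m\leq b-1$.

For a fixed divisor $b$ of $n$, the set $D\cap(n/b)\Z$ defines a uniformly random cyclic code of length $b$, whose words are functions on $A/N$. This code is preserved by $\ov X$. Given $b$, there are at most $b$ pairs $(d,r)$. For each pair there are at most $b$ possible subgroups $\ov X\leq\Sym(\Z/b)$, because such a subgroup is determined by the generator of a fixed Singer subgroup which corresponds to $\tau$. We apply Lemma~\ref{lm:rank} to each of them.

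Altogether, the proportion of non-standard codes is at most
\[
 34\,t\,2^{-t/4}+256\,t^{9/2}\,(3/4)^{\sqrt t}
 +\sum_{b>t^{1/4}}b^2\,(3/4)^{b/(64(\log_2b)^2)}.
\]
Each of the three terms is $O(\exp(-t^{1/5}))$, with an absolute implied constant.
\end{proof}

\section{Lengths and equivalence classes}\label{sec:lengths}

We no longer assume that $n$ is ordinary.

\begin{lemma}\label{lm:prim}
Every length $n=q^m-1$ is ordinary for $q$.
\end{lemma}
\begin{proof}
Suppose that $U_h\leq Q$ is as in the definition of an exceptional length, and put $s=|U_h|$. Then $s\geq3$ and $h\leq s+1$. Since $|Q|=m$, the group $U_h$ is generated by $q^{m/s}$, and so $n/h$ divides $q^{m/s}-1$. This gives the contradiction
\[
 h\geq\frac{q^m-1}{q^{m/s}-1}\geq2^s-1>s+1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:dens}
For fixed $q$, the exceptional lengths have density zero.
\end{lemma}
\begin{proof}
For a prime power $\ell^a>1$, let $\mathcal P(\ell^a)$ be the set of primes modulo which $q$ is a unit of order divisible by $\ell^a$. It is well known that this set contains a set of primes of positive density, and we recall the argument. Choose $c$ such that the real number $q^{1/\ell^c}$ has degree greater than $2$. It generates a field which is not normal over $\mathbb Q$, so it does not lie in the cyclotomic field $F$ of $\ell^{a+c}$-th roots of unity. By Chebotarev's theorem, a positive proportion of the primes $\ell'$ split completely in $F$ but not in $F(q^{1/\ell^c})$. For these primes, with finitely many exceptions, $\ell^{a+c}\mid\ell'-1$ and $q$ is not an $\ell^c$-th power modulo $\ell'$. So they lie in $\mathcal P(\ell^a)$.

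It follows that the integers with at most one prime divisor in $\mathcal P(\ell^a)$ have density zero.

Let $n$ be exceptional. Then $1\neq U_\ell\leq Q$ for some prime $\ell\mid n$. Let $\ell^a$ be the exact power of $\ell$ dividing $n$. If $a=1$, then $Q$ is the direct product of the group $U_\ell$, which has even order, and the image of $Q$ modulo $n/\ell$. As $Q$ is cyclic, this image has odd order. So $n$ has at most one prime divisor in $\mathcal P(2)$.

If $a\geq2$, then $U_\ell$ is the only subgroup of order $\ell$ in $Q$, and it embeds in $(\Z/\ell^a)^\times$. Hence so does the Sylow $\ell$-subgroup of $Q$, and $\ell^a\nmid|Q|$. Thus $n$ is a multiple of $\ell^a$ with no prime divisor in $\mathcal P(\ell^a)$. For each $\ell^a$, these integers have density zero. The lemma follows because $\sum_\ell\sum_{a\geq2}\ell^{-a}$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
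The conditions in~(i) are sufficient by Theorem~\ref{B}. They are necessary by Theorem~\ref{A}, and because the zero code is not standard for $n\geq4$, so that $\sigma(n,q)\leq1-2^{-k}$.

Part~(ii) follows from~(i) and Lemma~\ref{lm:prim}, since $k\geq n/m\geq n/\log_2(n+1)$ for $n=q^m-1$.

The number $k$ is at least the number of prime divisors of $n$. By the Hardy--Ramanujan theorem, this exceeds $\frac12\log\log n$ on a set of density one. Now (iii) follows from~(i) and Lemma~\ref{lm:dens}.
\end{proof}

\begin{co}\label{co:classes}
Let $n$ be ordinary. Put $\rho=2$ if $8\mid n$ and $1+n/2\in Q$, and $\rho=1$ otherwise. The number of permutation equivalence classes of cyclic codes of length $n$ over $\F_q$ is
\[
 \bigl(1+O(t\exp(-t^{1/5}))\bigr)\,\frac{2^k}{\rho\,t},
\]
with an absolute implied constant.
\end{co}
\begin{proof}
Let $C$ be standard. The code $\{f\circ\pi:f\in C\}$ is cyclic if and only if $\pi A\pi^{-1}\leq M$. By Lemma~\ref{lm:cycles}, $M$ has exactly $\rho$ regular cyclic subgroups, so there are $\rho\,n\varphi(n)$ such permutations $\pi$. Each resulting code arises from $|M|=n\varphi(n)/t$ of them. It is standard, because its group contains $M$ and has order $|M|$. Thus the standard codes fall into classes of size $\rho t$. By Theorem~\ref{B}, there are at most $c_0\,2^k\exp(-t^{1/5})$ other codes.
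\end{proof}

For exceptional lengths the conjecture fails, but one can ask for the analogue of Theorem~\ref{B} with $M$ replaced by the generic symmetry group. We have not proved such a result.

\begin{ques}
Along which sequences of exceptional lengths do almost all cyclic codes $C$ satisfy $\Aut(C)=\Sym(A,q)$?
\end{ques}

\end{document}
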